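\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ch}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\jD}{\langle D\rangle}

\begin{document}
\title{Ultraviolet renormalization of the Nelson model\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the ultraviolet cutoff in the Nelson model when the coefficients of the electron and boson Hamiltonians are only bounded, measurable and elliptic. The counterterm is a potential built from heat kernels. The local counterterm known from the smooth case can be used instead under a square Dini condition, and no weaker modulus of continuity suffices.
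\end{abstract}

\section{The Nelson Hamiltonian with measurable coefficients}

\subsection{Introduction}
Nelson \cite{Ne} showed that the Hamiltonian of a nonrelativistic particle coupled to a scalar field has a limit when the ultraviolet (UV) cutoff is removed, once a divergent constant is subtracted. The convergence holds in norm resolvent sense \cite{GW,MM}, and the limit can be described by interior-boundary conditions \cite{LS,Po,Sc}.

G\'erard, Hiroshima, Panati and Suzuki \cite{GHPS} treated variable coefficients, which describe a static space-time. For smooth coefficients with bounded derivatives of all orders, they proved that $H^\kappa-E^\kappa(X)$ converges in strong resolvent sense. Here $H^\kappa$ is the Hamiltonian with cutoff $\kappa$, and $E^\kappa(X)$ depends only on the values of the coefficients at the electron position $X$. Kruse \cite{Kr} extended the method of interior-boundary conditions to the massive case of this model. Both works rest on pseudodifferential calculus, and we know of no result for nonsmooth coefficients.

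We prove three theorems.
\begin{enumerate}
\item The cutoff can be removed with no regularity assumption on the coefficients, for massive or massless bosons, by subtracting an explicit potential $\cE^\kappa(X)$ (Theorem \ref{main}). The convergence is in norm resolvent sense if the scalar coefficient $c$ is uniformly continuous, and has a power rate if $c$ is H\"older continuous. The two matrix coefficients remain merely measurable.
\item The counterterm $E^\kappa$ of \cite{GHPS} can replace $\cE^\kappa$ under a square Dini condition, which allows jumps across surfaces (Theorem \ref{local}).
\item For each concave modulus of continuity which is not square Dini, there are coefficients with this modulus for which $E^\kappa$ fails (Theorem \ref{sharp}).
\end{enumerate}

We do not use the unitary dressing of \cite{Ne,GHPS}. We use the factorization $(1-G)^*L(1-G)+T$ of Lampart and Schmidt \cite{LS}, and their splitting of $T$ into a diagonal and an off-diagonal part. What is new is the way these parts are estimated. The first is compared with a Dirichlet form, and the second is controlled by the Sobolev inequality. Heat kernels were used earlier to renormalize the Lee model with a fixed source on a manifold \cite{ET}, and the locality of counterterms is also studied for singular stochastic PDEs \cite{BSS}. The facts on divergence form operators that we need are in Appendix \ref{app}.

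\subsection{Notation}
We write $x\in\R^3$ for the boson variable and $X\in\R^3$ for the electron variable, and set $\jD=(1-\Delta_X)^{1/2}$ and $\hat\rho(\xi)=\int e^{-ix\cdot\xi}\rho(x)dx$. Let $\ch=L^2(\R^3,dx)$, and let $\Gamma_{\rm s}(\ch)$ be its symmetric Fock space, with vacuum $\Omega$ and creation and annihilation operators $a^*(f)$, $a(f)$. Scalar products $(\cdot|\cdot)$ are antilinear on the left. Sums of operators and inequalities between them are meant in the form sense. Constants $C$ may depend on the coefficients, on $W$ and on $\rho$, but never on the parameters $\kappa,\lambda,t,s$.

\subsection{Field Hamiltonian}
Let $\sa(x)$ be a real symmetric matrix and let $c(x)$, $m(x)$ be real functions. We assume that they are measurable and that
\[
({\rm B}_0)\qquad C_0\le \sa(x)\le C_1,\quad C_0\le c(x)\le C_1,\quad m\in L^\infty(\R^3),\quad C_0>0 .
\]
The operators
\[
h_0=-c^{-1}\nabla\cdot\sa\nabla c^{-1},\qquad h=h_0+m^2
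\]
are defined by their forms on $cH^1(\R^3)$. We set $\omega=h^{1/2}$ and $\Hf=d\Gamma(\omega)$. The Sobolev inequality gives
\begin{equation}\label{sob}
\|u\|_{L^6}\le C\|\omega u\| ,
\end{equation}
so $\omega$ is injective. We recall that
\begin{equation}\label{aa}
\|a(f)\Psi\|\le\|\omega^{-1/2}f\|\,\|\Hf^{1/2}\Psi\|,\qquad
\|a^*(f)\Psi\|^2=\|f\|^2\|\Psi\|^2+\|a(f)\Psi\|^2 .
\end{equation}

\subsection{Electron Hamiltonian}
Let $K_0=-\nabla\cdot A\nabla$, with form domain $H^1(\R^3)$, where $A(X)$ is measurable, real symmetric, and
\[
({\rm E}_0)\qquad C_0\le A(X)\le C_1 .
\]
The external potential is $W=W_+-W_-$, where
\[
({\rm W})\qquad 0\le W_\pm\in L^1_{\rm loc}(\R^3),\qquad W_-\le\theta K_0+C\quad\hbox{for some }0<\theta<1 .
\]
We set $K_+=K_0+W_+$ and $K=K_+-W_-$.

\subsection{Nelson Hamiltonian with UV cutoff}
Fix a real function $\rho\in\mathcal S(\R^3)$ with $q=\int\rho\,dx\ne0$. For $\kappa\ge2$ put
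\[
\rho^\kappa(x)=\kappa^3\rho(\kappa x),\qquad \rho^\kappa_X=\rho^\kappa(\cdot-X),\qquad v^\kappa_X=(2\omega)^{-1/2}\rho^\kappa_X .
\]
On $\cH=L^2(\R^3,dX;\Gamma_{\rm s}(\ch))$ we consider
\[
H^\kappa=K+\Hf+a^*(v_X^\kappa)+a(v_X^\kappa).
\]
By the dual of \eqref{sob}, $\omega^{-1/2}v_X^\kappa$ and $v_X^\kappa$ are bounded in $\ch$, uniformly in $X$. Hence $H^\kappa$ is selfadjoint and bounded below, with the form domain of $K_++\Hf$. Hypotheses $({\rm B}_0)$, $({\rm E}_0)$, (W) are in force from now on.

\section{Removal of the UV cutoff}

\subsection{Nelson Hamiltonians with smooth coefficients}
With $h_0(X,\xi)=c(X)^{-2}\xi\cdot\sa(X)\xi$ and $K(X,\xi)=\xi\cdot A(X)\xi$, the counterterm of \cite{GHPS} is
\begin{equation}\label{Eloc}
E^\kappa(X)=-\frac1{2(2\pi)^{3}}\int\frac{K(X,\xi)\,|\hat\rho(\xi/\kappa)|^2}{(h_0(X,\xi)+1)^{1/2}(K(X,\xi)+1)^2}\,d\xi .
\end{equation}

\begin{proposition}[\cite{GHPS}]\label{old}
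Assume that $\rho\geq0$, that $A,\sa,c,m^2$ are smooth with all derivatives bounded, that $\nabla m$ is bounded and that $\nabla\sa=O(|x|^{-1})$. Then $H^\kappa-E^\kappa$ converges in strong resolvent sense to a selfadjoint operator which is bounded below.
\end{proposition}

\begin{remark}
In \cite{GHPS} the operator $K_0+W$ is only said to be essentially selfadjoint and bounded below. The proof there controls $\nabla_X$ by the free Hamiltonian, which requires $K_0\le C(K+C)$. Hypothesis (W) is the usual sufficient condition for this bound. We do not treat potentials for which it holds only through cancellations between $W_+$ and $W_-$. Proposition \ref{old} is not used below.
\end{remark}

\subsection{Preparations}
Let $p_t$ and $p_t^+$ be the kernels of $e^{-tK_0}$ and $e^{-tK_+}$. By Theorem \ref{gauss},
\begin{equation}\label{heat}
0\le p_t^+\le p_t\le Cg_t(X-Y),\qquad \int p_t(X,Y)dY=1,
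\end{equation}
\begin{equation}\label{heath}
0\le e^{-s\|m\|_\infty^2}e^{-sh_0}(x,y)\le e^{-sh}(x,y)\le e^{-sh_0}(x,y)\le Cg_s(x-y),
\end{equation}
where $g_t$ is the kernel of $e^{C_2t\Delta}$ for some $C_2>0$. Note that
\begin{equation}\label{gt}
\|g_t\|_{L^{3/2}}=Ct^{-1/2},\qquad g_t*|\cdot|^{-2}\le Ct^{-1}.
\end{equation}
We set
\[
v^\kappa_{t,X}=e^{-t\omega}v_X^\kappa,\qquad w_t^\kappa(X,Y)=(v^\kappa_X|e^{-t\omega}v^\kappa_Y),
\]
and, with $\delta$ as in Theorem \ref{dg},
\[
\epsilon_\kappa(X)=\kappa^{-\delta}+\Big|\int\rho_X^\kappa\, c\,dx-qc(X)\Big| .
\]
The functions $\epsilon_\kappa$ are uniformly bounded and tend to $0$ at the Lebesgue points of $c$. They tend to $0$ uniformly if $c$ is uniformly continuous.

\begin{lemma}\label{prep}
\begin{enumerate}
\item The kernel $w_t^\kappa$ is real and symmetric, and
$|w^\kappa_t(X,Y)|\le C(|X-Y|+\kappa^{-1})^{-2}$.
\item For $0\le f\in L^1\cap L^{3/2}$ and $\Psi\in\Dom\Hf^{1/2}$,
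\[
\int f(Y)\|a(v^\kappa_{t,Y})\Psi\|^2dY\le C\|f\|_{L^{3/2}}\|\Hf^{1/2}\Psi\|^2 .
\]
\item There are vectors $v^\infty_{t,X}$, depending on $\rho$ only through $q$, such that for $t>0$ and almost all $X$,
\begin{align*}
\|(1+\omega^{-1/2})v^\kappa_{t,X}\|&\le C(1+t^{-2}),\\
\|(1+\omega^{-1/2})(v^\kappa_{t,X}-v^\infty_{t,X})\|&\le C(1+t^{-2})\epsilon_\kappa(X)^{1/5}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the subordination formula
\begin{equation}\label{sub}
\omega^{-1}e^{-t\omega}=\int_0^\infty(\pi s)^{-1/2}e^{-t^2/4s}e^{-sh}ds .
\end{equation}
By \eqref{heath}, the kernel of this operator lies between $0$ and $C|x-y|^{-2}$. Since $|\rho|*|\rho(-\,\cdot)|*|\cdot|^{-2}\le C(1+|\cdot|)^{-2}$, the bound follows by scaling.

(2) The left side equals $(\Psi|d\Gamma(b)\Psi)$, where $(u|bu)=\int f(Y)|(v^\kappa_{t,Y}|u)|^2dY$. For $u\in\Dom\omega^{1/2}\cap\Dom\omega^{-1/2}$, the inequalities of H\"older and Young and \eqref{sob} give
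\[
(u|bu)\le\|f\|_{L^{3/2}}\|\rho\|_{L^1}^2\|\omega^{-1/2}e^{-t\omega}u\|_{L^6}^2\le C\|f\|_{L^{3/2}}\|\omega^{1/2}u\|^2 .
\]
Thus $b\le C\|f\|_{L^{3/2}}\,\omega$, and we apply $d\Gamma$.

(3) By Theorem \ref{dg}, there is a bounded family $\eta_X\in\ch$ such that $(\eta_X|(h+1)u)=c(X)(u/c)(X)$ for $u\in\Dom h$. Writing $u=c\cdot(u/c)$ and using the H\"older continuity of $u/c$, we get
\begin{equation}\label{eta}
\|(h+1)^{-1}\rho_X^\kappa-q\eta_X\|\le C\epsilon_\kappa(X).
\end{equation}
Put $v^\infty_{t,X}=q(2\omega)^{-1/2}e^{-t\omega}(h+1)\eta_X$. On the spectral subspace $\{\omega\ge1\}$ both bounds follow from \eqref{eta}. For the subspace $\{\omega<1\}$, note that by \eqref{heath}
\[
\|\omega^{-5/4}e^{-h/2}\rho_X^\kappa\|^2=C\int_0^\infty s^{1/4}(\rho_X^\kappa|e^{-(s+1)h}\rho_X^\kappa)ds\le C .
\]
By Fatou's lemma this bound passes to the limit wherever $\epsilon_\kappa(X)\to0$. We conclude using \eqref{eta} and $\|\omega^{-1}u\|\le\|\omega^{-5/4}u\|^{4/5}\|u\|^{1/5}$.
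\end{proof}

Our counterterm is
\begin{equation}\label{E}
\cE^\kappa(X)=-\int_0^\infty e^{-t}\Sigma^\kappa_t(X)dt,\qquad
\Sigma_t^\kappa(X)=\int p_t(X,Y)w_t^\kappa(X,Y)dY .
\end{equation}
It does not depend on $W$. By Lemma \ref{prep} (1) and \eqref{gt},
\begin{equation}\label{Sig}
|\Sigma^\kappa_t|\le C\min(t^{-1},\kappa^2),
\end{equation}
so $|\cE^\kappa|\le C\log\kappa$.

It is convenient to treat two kinds of convergence together. We say that a norm bounded family of operators $Z^\kappa$ \emph{$\star$-converges} if $Z^\kappa$ and $Z^{\kappa*}$ converge strongly as $\kappa\to\infty$ and if, in case $c$ is uniformly continuous, $Z^\kappa$ converges in norm. This property is preserved by sums, products and adjoints. It is also preserved by integrals and series whose terms have an integrable norm bound independent of $\kappa$.

Let $B_t^\kappa$ be the operator on $\cH$ with fibers
\[
B^\kappa_t(X)=e^{-t\Hf}a^*(v_X^\kappa)=a^*(v^\kappa_{t,X})e^{-t\Hf}.
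\]
By Lemma \ref{prep} (3) and \eqref{aa}, $\|B_t^\kappa\|\le C(1+t^{-3})$ and
\begin{equation}\label{conv}
\begin{aligned}
\|B^\kappa_t(X)-B_t^\infty(X)\|&\le C(1+t^{-3})\epsilon_\kappa^{1/5}(X),\\
|\Sigma^\kappa_t(X)-\Sigma^\infty_t(X)|&\le C(1+t^{-4})\big(\epsilon_\kappa^{1/5}+g_t*\epsilon_\kappa^{1/5}\big)(X),
\end{aligned}
\end{equation}
where $B_t^\infty$ and $\Sigma_t^\infty$ are built from $v^\infty$. So $B^\kappa_t$ and $\Sigma_t^\kappa$ $\star$-converge for each $t>0$. We often omit the index $\kappa$ in what follows.

\begin{lemma}\label{wick}
Let $\chi(X,Y)\ge0$ be a symmetric kernel whose rows are bounded in $L^1\cap L^\infty$. For $\psi\in\cH$ put $\psi_t=e^{-t\Hf/2}\psi$. Then
\begin{multline*}
\iint\chi(X,Y)\big(B_{t/2}(X)\psi(X)\big|B_{t/2}(Y)\psi(Y)\big)dXdY\\
=\iint\chi(X,Y)w_t(X,Y)(\psi_t(X)|\psi_t(Y))dXdY+O_t,
\end{multline*}
where $|O_t|\le C\int\|\chi(X,\cdot)\|_{L^{3/2}}\|\Hf^{1/2}\psi_t(X)\|^2dX$.
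\end{lemma}

\begin{proof}
The commutation relations give the identity with
\[
O_t=\iint\chi(X,Y)\big(a(v_{t/2,Y})\psi_t(X)\big|a(v_{t/2,X})\psi_t(Y)\big)dXdY .
\]
By symmetry, $|O_t|\le\iint\chi(X,Y)\|a(v_{t/2,Y})\psi_t(X)\|^2dXdY$. We apply Lemma \ref{prep} (2) to the integral in $Y$, for fixed $X$.
\end{proof}

\subsection{Dressing transformation}
For $\lambda\ge1$ set
\[
L=K_++\Hf+\lambda,\qquad F_t=e^{-\lambda t}e^{-tK_+}B_t,\qquad G=-\int_0^\infty F_t\,dt .
\]
Thus $F_t=e^{-tL}a^*(v_X)$ and $G=-L^{-1}a^*(v_X)$. Since $\jD^2\le CL$, operator monotonicity gives
\begin{equation}\label{heinz}
\|\jD^{3/4}L^{-3/8}\|\le C .
\end{equation}

\begin{proposition}\label{dress}
For $\lambda$ large enough, $\|G^\kappa\|\le1/2$ for all $\kappa$, and the operator $J^\kappa=(1-G^\kappa)^{-1}L^{-1/2}$ satisfies
\[
\|L^{3/8}J^\kappa\|\le2\lambda^{-1/8},\qquad\|W_-^{1/2}J^\kappa\|\le\theta^{1/2}+C\lambda^{-1/4}.
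\]
The families $G^\kappa$, $J^\kappa$, $L^{3/8}J^\kappa$ and $W_-^{1/2}J^\kappa$ $\star$-converge.
\end{proposition}

\begin{proof}
Fix $X$ and apply Lemma \ref{wick}, with $2t$ in place of $t$, to the kernel $\chi(Y,Y')=p^+_t(X,Y)p^+_t(X,Y')$. Using Lemma \ref{prep} (1), \eqref{heat} and \eqref{gt}, we obtain
\begin{multline}\label{point}
\|(F_t\psi)(X)\|^2\le Ce^{-2\lambda t}\int g_t(X-Y)\Big(t^{-1}\|\psi(Y)\|^2\\
+t^{-1/2}\|\Hf^{1/2}e^{-t\Hf}\psi(Y)\|^2\Big)dY .
\end{multline}
Hence, with $\mu(t)=Ce^{-\lambda t}(t^{-1/2}+t^{-3/4})$,
\begin{equation}\label{point2}
\|(F_t\psi)(X)\|^2\le\mu(t)^2\big(g_t*\|\psi(\cdot)\|^2\big)(X),\qquad\int_0^\infty\mu(t)dt\le C\lambda^{-1/4}.
\end{equation}
In particular $\|F_t\|\le\mu(t)$ and $\|G\|\le C\lambda^{-1/4}$.

Next, $\|\Hf^{1/2}e^{-t\Hf}L^{-3/8}\|\le Ct^{-1/4}$. Integrating \eqref{point} in $X$ therefore gives $\|F_tL^{-3/8}\|\le Ct^{-1/2}e^{-\lambda t}$. As $F_t=e^{-tL/2}F_{t/2}$, it follows that
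\begin{equation}\label{LFL}
\|L^{3/8}F_tL^{-3/8}\|\le Ct^{-7/8}e^{-\lambda t/2},\qquad\|L^{3/8}GL^{-3/8}\|\le C\lambda^{-1/8}.
\end{equation}
The first bound of the proposition follows from
\[
L^{3/8}J=(1-L^{3/8}GL^{-3/8})^{-1}L^{-1/8}.
\]

By (W) we have $W_-\le C\jD^2$. The right side is translation invariant, so $g_t*W_-\le C\jD^2\le CL$ uniformly in $t$. Iterating \eqref{point2} and using $g_t*g_{t'}=g_{t+t'}$, we get
\begin{equation}\label{WF}
\|W_-^{1/2}F_{t_1}\cdots F_{t_n}L^{-1/2}\|\le C\mu(t_1)\cdots\mu(t_n),
\end{equation}
with $C$ independent of $n$. Moreover $\|W_-^{1/2}L^{-1/2}\|\le\theta^{1/2}$ for large $\lambda$. Summing the Neumann series for $J$ gives the second bound.

For fixed times, $F_t$ and the operators on the left of the first inequality in \eqref{LFL} and of \eqref{WF} are products of operators $B^\kappa_t$ with bounded operators independent of $\kappa$. Here we use that $W_-^{1/2}e^{-t_1K_+}$ is bounded. So they $\star$-converge, and \eqref{point2}, \eqref{LFL}, \eqref{WF} supply integrable bounds.
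\end{proof}

\subsection{Convergence of the renormalized Hamiltonians}
Set $S_t=B_{t/2}^*e^{-tK_+}B_{t/2}$, so that $a(v_X)L^{-1}a^*(v_X)=\int_0^\infty e^{-\lambda t}S_t\,dt$. The next lemma expresses the cancellation of the divergence.

\begin{lemma}\label{self}
For all $t>0$, $\lambda\ge1$ and $\psi\in\Dom L^{3/8}$,
\[
|(\psi|(S_t-\Sigma_t)\psi)|\le Ct^{-3/4}\|L^{3/8}\psi\|^2 .
\]
\end{lemma}

Its proof is given after that of our main result.

\begin{theorem}\label{main}
Assume $({\rm B}_0)$, $({\rm E}_0)$, {\rm (W)}. The operators $H^\kappa-\cE^\kappa$ are bounded below uniformly in $\kappa$, and converge in strong resolvent sense to a selfadjoint operator $H^\infty$ which is bounded below. Moreover:
\begin{enumerate}
\item $H^\infty$ depends on $\rho$ only through $q$. For large $\lambda$, its form domain is $\{\psi\in\cH:(1-G^\infty)\psi\in\Dom L^{1/2}\}$, where $G^\infty=\lim G^\kappa$.
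\item If $c$ is uniformly continuous, the convergence holds in norm resolvent sense.
\item If $c$ is uniformly H\"older continuous, the difference of the resolvents is $O(\kappa^{-\delta_1})$ in norm, for some $\delta_1>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For finite $\kappa$, the operator $L^{1/2}G$ is bounded by \eqref{aa}. Hence $J$ is a bijection from $\cH$ onto $\Dom L^{1/2}$, the form domain of $H^\kappa$. On this domain,
\[
H^\kappa-\cE^\kappa+\lambda=(1-G)^*L(1-G)+T-W_-,
\]
where
\begin{equation}\label{T}
\begin{aligned}
T&=-a(v_X)L^{-1}a^*(v_X)-\cE^\kappa\\
&=-\int_0^\infty e^{-\lambda t}(S_t-\Sigma_t)dt+\int_0^\infty(e^{-t}-e^{-\lambda t})\Sigma_t\,dt .
\end{aligned}
\end{equation}
By Lemma \ref{self} and \eqref{Sig},
\[
\|L^{-3/8}TL^{-3/8}\|\le C\lambda^{-1/4}+C\lambda^{-3/4}\log\lambda\le C .
\]
The same bounds and \eqref{conv} show that $L^{-3/8}T^\kappa L^{-3/8}$ $\star$-converges. The value of the form $H^\kappa-\cE^\kappa+\lambda$ at $\psi=J\phi$ is $(\phi|(1+M)\phi)$, where
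\[
M=(L^{3/8}J)^*(L^{-3/8}TL^{-3/8})(L^{3/8}J)-(W_-^{1/2}J)^*(W_-^{1/2}J).
\]
Fix $\theta<\theta'<1$. By Proposition \ref{dress}, for large $\lambda$ we have $\|M^\kappa\|\le\theta'$ for all $\kappa$, and $M^\kappa$ $\star$-converges. Consequently
\begin{equation}\label{coer}
H^\kappa-\cE^\kappa+\lambda\ge\tfrac14(1-\theta')\lambda^{1/4}L^{3/4},
\end{equation}
and
\[
(H^\kappa-\cE^\kappa+\lambda)^{-1}=J^\kappa(1+M^\kappa)^{-1}J^{\kappa*}
\]
$\star$-converges to $R=J^\infty(1+M^\infty)^{-1}J^{\infty*}$.

The operator $J^{\infty*}=L^{-1/2}(1-G^{\infty*})^{-1}$ is injective, so $R$ is positive and injective. Thus $H^\infty=R^{-1}-\lambda$ is selfadjoint, with form domain ${\rm Ran}\,R^{1/2}={\rm Ran}\,J^\infty$. It is determined by $B^\infty_t$ and $\Sigma^\infty_t$. This proves the convergence, (1) and (2).

In case (3), $\sup\epsilon_\kappa^{1/5}\le C\kappa^{-\delta'}$ for some $\delta'>0$. By \eqref{conv}, each integrand used above differs from its limit by at most $C\kappa^{-\delta'}(1+t^{-N})$ in norm, for a fixed $N$. For the integrand in \eqref{WF} the bound is $C^n\kappa^{-\delta'}\prod_i(1+t_i^{-N})$. Take the geometric mean of these bounds, with a small weight $\vartheta>0$, and of the integrable bounds, with weight $1-\vartheta$. The result is still integrable, and summable in $n$ for large $\lambda$. This gives (3) with $\delta_1=\vartheta\delta'$.
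\end{proof}

\begin{remark}\label{pert}
Let $V^\kappa$ be bounded real potentials such that $\jD^{-3/4}V^\kappa\jD^{-3/4}$ $\star$-converges. By \eqref{heinz} we may add $V^\kappa$ to $T^\kappa$ in this proof. Hence the uniform lower bound, the convergence and assertion (2) also hold for $H^\kappa-\cE^\kappa+V^\kappa$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{self}]
Apply Lemma \ref{wick} with $\chi=p_t^+$. By \eqref{gt},
\[
|O_t|\le Ct^{-1/2}\|\Hf^{1/2}e^{-t\Hf/2}\psi\|^2\le Ct^{-3/4}\|\Hf^{3/8}\psi\|^2 .
\]
Since $p_t^+w_t$ is real and symmetric,
\[
(\psi|S_t\psi)-O_t-(\psi_t|\Sigma_t\psi_t)=-\iint w_t(X,Y)j(X,Y)dXdY,
\]
where
\[
j(X,Y)=\tfrac12p_t^+(X,Y)\|\psi_t(X)-\psi_t(Y)\|^2+(p_t-p_t^+)(X,Y)\|\psi_t(X)\|^2 .
\]
By \eqref{heat} we have $0\le j\le Ct^{-3/2}(\|\psi_t(X)\|^2+\|\psi_t(Y)\|^2)$, and
\[
\iint j\,dXdY=(\psi_t|(1-e^{-tK_+})\psi_t)\le t^{3/4}\|L^{3/8}\psi\|^2 .
\]
We use the pointwise bound for $|X-Y|<t^{3/4}$ and the integral bound elsewhere. As $|w_t|\le C|X-Y|^{-2}$, this gives
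\[
\iint|w_t|\,j\,dXdY\le Ct^{-3/2}t^{3/4}\big(\|\psi\|^2+\|L^{3/8}\psi\|^2\big).
\]
Finally $0\le1-e^{-t\Hf}\le(t\Hf)^{1/4}$, so \eqref{Sig} yields
\[
|(\psi|\Sigma_t\psi)-(\psi_t|\Sigma_t\psi_t)|\le Ct^{-3/4}\|\Hf^{1/8}\psi\|^2 .\qedhere
\]
\end{proof}

\section{The local counterterm}

\subsection{Square Dini coefficients}
Write $\beta=(A,\sa,c)$. Let ${\rm osc}_\ell(X)$ be the essential supremum of $|\beta(x)-\beta(y)|$ for $x,y$ in the ball $B(X,\ell)$. We introduce the hypothesis
\[
({\rm D})\qquad\int_0^1\varpi_4(\ell)^2\,\frac{d\ell}\ell<\infty,\qquad\hbox{where}\quad\varpi_4(\ell)=\sup_{z\in\R^3}\|{\rm osc}_\ell\|_{L^4(B(z,1))}.
\]
It holds if $\beta$ has a modulus of continuity $\varpi$ with $\int_0^1\varpi(\ell)^2\ell^{-1}d\ell<\infty$, for instance $\varpi(\ell)=|\log\ell|^{-\gamma}$ near $0$ with $\gamma>1/2$. It also holds if $\beta$ is uniformly Lipschitz on each side of a smooth compact surface, for then $\varpi_4(\ell)\le C\ell^{1/4}$.

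\begin{lemma}\label{comp}
Assume {\rm (D)}. Then $\jD^{-3/4}(\cE^\kappa-E^\kappa)\jD^{-3/4}$ $\star$-converges, and its limit depends on $\rho$ only through $q$.
\end{lemma}

Together with Remark \ref{pert}, this lemma gives the following theorem.

\begin{theorem}\label{local}
Assume $({\rm B}_0)$, $({\rm E}_0)$, {\rm (W)}, {\rm (D)}, and let $E^\kappa$ be given by \eqref{Eloc}. Then $H^\kappa-E^\kappa$ converges in strong resolvent sense to a selfadjoint operator, which is bounded below and depends on $\rho$ only through $q$. If $c$ is uniformly continuous, the convergence holds in norm resolvent sense.
\end{theorem}

In particular, the convergence in Proposition \ref{old} holds in norm resolvent sense.

\begin{proof}[Proof of Lemma \ref{comp}]
For $t,s>0$ put $r=(t+s+\kappa^{-2})^{1/2}$ and
\[
\Theta(X)=\int p_t(X,Y)(\rho_X^\kappa|e^{-sh_0}\rho^\kappa_Y)dY .
\]
When $\beta$ is constant, $\Theta$ equals
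\[
\Theta_0(\beta)=(2\pi)^{-3}\int e^{-t\xi\cdot A\xi-sc^{-2}\xi\cdot\sa\xi}|\hat\rho(\xi/\kappa)|^2d\xi .
\]
By \eqref{heat} and \eqref{heath}, $|\Theta|\le C\min(t^{-3/2},s^{-3/2},\kappa^3)\le Cr^{-3}$. Differentiation under the integral shows that $\Theta_0$ and its first two derivatives in $\beta$ are also $O(r^{-3})$.

Let $Q$ be a cube of side $\ell\ge r$, and let $o_Q$ be the essential oscillation of $\beta$ on $Q$. Steps 1 and 2 will prove that
\begin{equation}\label{cube}
\Big|\int_Q\big(\Theta(X)-\Theta_0(\beta(X))\big)dX\Big|\le C\ell^3r^{-3}\big(o_Q^2+r/\ell\big).
\end{equation}
The point is that averaging over $Q$ removes the term linear in $o_Q$.

\medskip\noindent\emph{Step 1: passage to a torus.}
Put $P=e^{-tK_0/2}$, $U=e^{-sh_0/2}$ and $(\cR u)(X)=(\rho^\kappa_X|u)$, and let
\[
(Z_1,\dots,Z_6)=(P,P,\cR,U,U,\cR^*).
\]
Then $\Theta$ is the diagonal of the kernel of $Z_1\cdots Z_6$. Let $\T$ be the torus obtained by identifying opposite faces of $Q$. Define $Z_i^\T$ in the same way on $\T$, using the coefficients $\beta|_Q$ and the periodization of $\rho^\kappa$. We claim that
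\begin{equation}\label{torus}
\Big|\int_Q\Theta\,dX-{\rm Tr}(Z_1^\T\cdots Z_6^\T)\Big|\le C\ell^2r^{-2}.
\end{equation}

All the kernels $Z_i$, $Z^\T_i$ have rows and columns bounded in $L^1$. One of $\sqrt t,\sqrt s,\kappa^{-1}$ is at least $r/\sqrt3$, and each of these scales belongs to two factors. So at least two of the six kernels are bounded pointwise by $Cr^{-3}$. This holds on $\R^3$, and by periodization on $\T$, since $r\le\ell$.

Define kernels $Z_i^Q$ supported in $Q\times Q$ as follows. For $P$ and $U$ take the Dirichlet heat kernels on $Q$. For $\cR$ and $\cR^*$ restrict the kernel on $\R^3$ to $Q\times Q$. These kernels obey the same bounds. Moreover
\[
\int_Qdx\int dy\,|Z_i(x,y)-Z_i^Q(x,y)|\le C\ell^2r,
\]
and likewise with $Z_i^\T$ in place of $Z_i$. For $P$ and $U$ this is Lemma \ref{content}. For $\cR$ and $\cR^*$ the left side is at most $C\ell^2\int|x||\rho^\kappa(x)|dx\le C\ell^2/\kappa$.

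In $\int_Q\Theta\,dX$, replace $Z_i$ by $Z_i^Q$ successively for $i=1,\dots,6$. At each stage the first variable of $Z_i$ is already confined to $Q$, and the cyclic product of the other five kernels is bounded by $Cr^{-3}$. Each replacement thus costs at most $C\ell^2r^{-2}$. The same procedure applied to the trace on $\T$ ends with the same integral. This proves \eqref{torus}.

\medskip\noindent\emph{Step 2: expansion on the torus.}
Let $\bar\beta$ be the mean of $\beta$ on $Q$, and set $\beta_z=(A_z,\sa_z,c_z)=\bar\beta+z(\beta-\bar\beta)$ for $z\in\mathbb C$. Let $\gamma$ be the contour $\{-s^{-1}+ye^{\pm i\pi/4}:y\ge0\}$. For $\zeta\in\gamma$ consider on $\T$ the operators
\[
\cM_z=-\nabla\cdot\sa_z\nabla-\zeta c_z^2,\qquad\Lambda=(|\zeta|-\Delta)^{1/2}.
\]
Since $|\arg\zeta|\ge\pi/4$, the Fourier multiplier $\Lambda \cM_0^{-1}\Lambda$ is uniformly bounded. Also $\|\Lambda^{-1}(\cM_z-\cM_0)\Lambda^{-1}\|\le C|z|o_Q$ when $|z|o_Q\le1$. By the Neumann series, there is $\epsilon_0>0$ such that $\Lambda \cM_z^{-1}\Lambda$ is holomorphic and uniformly bounded for $|z|o_Q\le2\epsilon_0$.

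We have $|\zeta|\ge(2s)^{-1}\ge(2\ell^2)^{-1}$, and therefore ${\rm Tr}\,\Lambda^{-4}\le C\ell^3|\zeta|^{-1/2}$. Hence
\[
\|\cM_z^{-1}\|\le C|\zeta|^{-1},\qquad\|\cM_z^{-1}\|_{\rm HS}\le C\ell^{3/2}|\zeta|^{-1/4}.
\]
With the appropriate orientation of $\gamma$, the operator
\[
U_z=\frac1{2\pi i}\int_\gamma e^{-s\zeta/2}c_z\cM_z^{-1}c_z\,d\zeta
\]
equals $U^\T$, for the coefficients $\beta_z$, when $z=0$ or $1$. It is holomorphic in $z$, with $\|U_z\|\le C$ and $\|U_z\|_{\rm HS}\le C\ell^{3/2}s^{-3/4}$. Define $P_z$ in the same way from $(A_z,1,t)$. We also have $\|\cR^\T\|\le C$ and $\|\cR^\T\|_{\rm HS}\le C(\ell\kappa)^{3/2}$. Using the Hilbert--Schmidt norm for the two factors with the largest scale, we see that
\[
\Xi(z)={\rm Tr}\big(P_z^2\,\cR^\T U_z^2\,\cR^{\T*}\big)
\]
is holomorphic and bounded by $C\ell^3r^{-3}$ for $|z|o_Q\le2\epsilon_0$.

At $z=0$ all six factors are Fourier multipliers. The derivatives of $P_z$ and $U_z$ at $0$ are integrals of sums of terms $m_1(D)f(x)m_2(D)$, where $f$ has mean zero. Their diagonal entries in the Fourier basis vanish, so $\Xi'(0)=0$. If $o_Q\le\epsilon_0$, Cauchy's estimates now give
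\[
|\Xi(1)-\Xi(0)|\le C\ell^3r^{-3}o_Q^2 .
\]
By \eqref{torus}, applied to $\beta$ and to $\bar\beta$, the numbers $\Xi(1)$ and $\Xi(0)$ are within $C\ell^2r^{-2}$ of $\int_Q\Theta\,dX$ and $\ell^3\Theta_0(\bar\beta)$ respectively. By Taylor's formula,
\[
\Big|\int_Q\Theta_0(\beta(X))dX-\ell^3\Theta_0(\bar\beta)\Big|\le C\ell^3r^{-3}o_Q^2 .
\]
This proves \eqref{cube} when $o_Q\le\epsilon_0$. When $o_Q>\epsilon_0$, it follows from $|\Theta|+|\Theta_0|\le Cr^{-3}$.

\medskip\noindent\emph{Step 3: summation over scales.}
Put
\[
V^\kappa_{t,s}(X)=\int p_t(X,Y)(\rho^\kappa_X|e^{-sh}\rho^\kappa_Y)dY-\Theta_0(\beta(X)).
\]
By \eqref{heath}, the integral here differs from $\Theta(X)$ by at most $C\min(s,1)r^{-3}$. For $r\le1/4$ we apply \eqref{cube} and Lemma \ref{average} with $\ell=\sqrt r$, noting that $o_Q\le{\rm osc}_{2\ell}$ on $Q$. For $r>1/4$ we use $|V_{t,s}^\kappa|\le Cr^{-3}$. We obtain
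\[
\|\jD^{-3/4}V^\kappa_{t,s}\jD^{-3/4}\|\le Cr^{-3}\Upsilon(r),
\]
where $\Upsilon(r)=\varpi_4(2\sqrt r)^2+r^{3/8}$ for $r\le1/4$, and $\Upsilon(r)=\Upsilon(1/4)$ otherwise. The function $\Upsilon$ is nondecreasing, and $\int_0^1\Upsilon(r)r^{-1}dr<\infty$ by (D). In particular $\Upsilon(0+)=0$.

Let $d\nu=\frac12e^{-t}(\pi s)^{-1/2}e^{-t^2/4s}dt\,ds$. By \eqref{sub} and \eqref{E},
\[
\cE^\kappa=\tilde E^\kappa-\int V^\kappa_{t,s}\,d\nu,\qquad
\tilde E^\kappa(X)=-\frac1{2(2\pi)^3}\int\frac{|\hat\rho(\xi/\kappa)|^2\,d\xi}{h_0^{1/2}\,(K+h_0^{1/2}+1)},
\]
where $h_0$ and $K$ stand for $h_0(X,\xi)$ and $K(X,\xi)$. The coefficients of $|\hat\rho(\xi/\kappa)|^2$ in $\tilde E^\kappa$ and in $E^\kappa$ differ by $O(|\xi|^{-1}(1+|\xi|)^{-3})$. Hence $\tilde E^\kappa-E^\kappa$ converges uniformly.

Finally put $\varrho=(t+s)^{1/2}$. Then $\nu(\{\varrho\le R\})\le CR^3$ and $\int_{\varrho\ge1}\varrho^{-3}d\nu<\infty$. The region $\varrho\le\kappa^{-1}$ contributes at most $C\Upsilon(2/\kappa)$ in norm, which tends to $0$. In the region $\varrho>\kappa^{-1}$ we have the bound $C\varrho^{-3}\Upsilon(2\varrho)$, which is independent of $\kappa$ and $\nu$-integrable. For fixed $t,s$, the family $V^\kappa_{t,s}$ $\star$-converges by \eqref{eta}, to a limit which depends on $\rho$ only through $q$. Dominated convergence completes the proof.
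\end{proof}

\subsection{Optimality of the square Dini condition}

\begin{theorem}\label{sharp}
Let $\varpi:[0,1]\to[0,1]$ be continuous, nondecreasing and concave, with $\varpi(0)=0$, $\varpi(1)=1$ and
\[
\int_0^1\varpi(\ell)^2\,\frac{d\ell}\ell=\infty .
\]
Let $h=-\Delta$ and $W=0$. There is a scalar coefficient $A$, with $1/3\le A\le1$ and $|A(X)-A(Y)|\le C\varpi(|X-Y|)$ for $|X-Y|\le1$, such that
\[
\lim_{\kappa\to\infty}\inf\sigma(H^\kappa-E^\kappa)=+\infty .
\]
In particular $H^\kappa-E^\kappa$ has no selfadjoint limit in strong resolvent sense.
\end{theorem}

We use a laminate and a trial field in the dual variational principle, a classical device of homogenization theory.

\begin{proof}
\emph{Step 1: the coefficient.}
Choose $1=\xi_0<\xi_1<\cdots$ with $\varpi(\xi_j^{-2})=2^{-j}$. Since $\varpi(\ell)/\ell$ is nonincreasing, $\xi_{j+1}\ge\sqrt2\,\xi_j$. Set
\[
b(y)=2+\sum_{j\ge1}2^{-j}\cos(\xi_jy),\qquad A(X)=b(X_1)^{-1}.
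\]
Let $|y-y'|=\ell\in\,]0,1]$, and let $j\ge1$ be the least index with $\xi_j^{-2}\le\ell$. The terms $i\ge j$ contribute at most $4\cdot2^{-j}\le4\varpi(\ell)$ to $|b(y)-b(y')|$. A term $i<j$ contributes at most $2^{-i}\xi_i\ell\le\varpi(\ell)/\xi_i$. So $b$ and $A$ have the stated modulus.

It is enough to find numbers $\Lambda_\kappa\to\infty$ such that
\begin{equation}\label{goal}
(f|(\cE^\kappa-E^\kappa)f)\ge\Lambda_\kappa\|f\|^2-C\|f\|^2_{H^{3/4}},\qquad f\in H^{3/4}(\R^3).
\end{equation}
Indeed, by \eqref{coer} and \eqref{heinz}, the last term is absorbed by $H^\kappa-\cE^\kappa+\lambda$ for a large fixed $\lambda$.

\medskip\noindent\emph{Step 2: dyadic decomposition.}
Let $e_k(X)=e^{ik\cdot X}$. Apply Lemma \ref{self} with $\lambda=1$ and $\psi=f\otimes\Omega$, and integrate against $e^{-t}dt$. Up to an error $O(\|f\|_{H^{3/4}}^2)$, this gives
\[
(f|\cE^\kappa f)=-\frac1{2(2\pi)^3}\int\frac{|\hat\rho(k/\kappa)|^2}{|k|}\big(e_kf\big|(K_0+|k|+1)^{-1}e_kf\big)dk .
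\]
Using \eqref{Eloc}, we find that the left side of \eqref{goal} equals $\frac12(2\pi)^{-3}\sum_NI_N[f]+O(\|f\|^2_{H^{3/4}})$, where $N=1,2,4,\dots$ and
\[
I_N[f]=\int_{N\le|k|<2N}\frac{|\hat\rho(k/\kappa)|^2}{|k|}\Big(\frac{(f|bf)}{|k|^2}-\big(e_kf\big|(K_0+|k|+1)^{-1}e_kf\big)\Big)dk .
\]
We have $K_0\ge-\Delta/3$ and $\int_{|k|<2N}|k+p|^{-2}dk\le CN$ for all $p$. So the forms $I_N$ are bounded on $L^2$, uniformly in $N$ and $\kappa$. Let $f_N$ be the part of $f$ with frequencies at most $N^{1/4}$. Then $\|\nabla f_N\|\le N^{1/4}\|f\|$ and
\begin{equation}\label{low}
|I_N[f]-I_N[f_N]|+\big|\|f\|^2-\|f_N\|^2\big|\le CN^{-3/16}\|f\|^2_{H^{3/4}} .
\end{equation}

\medskip\noindent\emph{Step 3: the trial field.}
Let $j\ge1$ be the least index with $\xi_j\ge N^2$, and write $\xi=\xi_j$ and $\alpha_N=2^{-j}$. Since $\xi_{j-1}\le N^2$, we have $\alpha_N\ge\frac12\varpi(N^{-4})$. For $N\le|k|<2N$ put $k_\perp=(0,k_2,k_3)$, $u=|k_\perp|^2/|k|^2$, $\epsilon=\alpha_N/6$, and
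\begin{gather*}
\phi=\xi^{-1}\sin(\xi X_1)e_k,\qquad\tau=(\partial_1\phi)k_\perp-(k_\perp\cdot\nabla\phi)(1,0,0),\\
\mathbf s=-i|k|^{-2}(e_kk-\epsilon\tau).
\end{gather*}
Then ${\rm div}\,\tau=0$ and ${\rm div}\,\mathbf s=e_k$. As $\xi\ge N^2$, we have $\tau=e_k\cos(\xi X_1)k_\perp+O(1)$. Together with $b\le3$, this gives
\[
|k|^2b|\mathbf s|^2\le b-2\epsilon u\,b\cos(\xi X_1)+3\epsilon^2u+CN^{-1}.
\]
The function $b(y)\cos(\xi y)-\alpha_N/2$ is an absolutely convergent cosine series with frequencies at least $\xi/4$. It therefore has a primitive bounded by $C/\xi$. Integrating by parts, and using $\epsilon\alpha_N-3\epsilon^2=\alpha_N^2/12$, we get
\[
|k|^2\int b|\mathbf s|^2|f_N|^2dX\le(f_N|bf_N)-\frac{\alpha_N^2u}{12}\|f_N\|^2+CN^{-1}\|f\|^2 .
\]
Now $e_kf_N={\rm div}(f_N\mathbf s)-\mathbf s\cdot\nabla f_N$. By the Cauchy--Schwarz inequality,
\[
\big(e_kf_N\big|(K_0+|k|+1)^{-1}e_kf_N\big)\le\int b|\mathbf s|^2|f_N|^2dX+\frac{\|\mathbf s\cdot\nabla f_N\|^2}{|k|+1},
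\]
and the last term is at most $CN^{-5/2}\|f\|^2$. Combining these bounds with \eqref{low}, we obtain
\[
I_N[f]\ge\frac{\alpha_N^2\gamma_N}{12}\|f\|^2-CN^{-3/16}\|f\|^2_{H^{3/4}},\qquad
\gamma_N=\int_{N\le|k|<2N}\frac{|\hat\rho(k/\kappa)|^2u}{|k|^3}dk .
\]
All $\gamma_N$ are nonnegative. Since $\hat\rho(0)=q\ne0$, we have $\gamma_N\ge C^{-1}$ for $N\le\kappa/C$. Summing over $N$ gives \eqref{goal} with
\[
\Lambda_\kappa=C^{-1}\sum_{n\geq0,\ 2^n\le\kappa/C}\varpi(2^{-4n})^2,
\]
which tends to infinity by the hypothesis on $\varpi$.
\end{proof}

\appendix
\section{Background on divergence form operators}\label{app}

\subsection{Heat kernels and regularity}
The first theorem is due to Aronson \cite{Ar} for $n=1$. See \cite{SC} for general $n$, and \cite{Ou} for the domination statement.

\begin{theorem}\label{gauss}
Let $A$ satisfy $({\rm E}_0)$, and let $n$ be a measurable function bounded above and below by positive constants. Let $\cP_t$ be the semigroup on $L^2(\R^3,n\,dx)$ associated with the form $\int\nabla\bar u\cdot A\nabla u\,dx$ on $H^1(\R^3)$. Then $\cP_t1=1$, and the kernel of $\cP_t$ satisfies
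\[
0\le \cP_t(x,y)\le Cg_t(x-y),\qquad t>0,
\]
where $g_t$ is the kernel of $e^{C_2t\Delta}$, and $C,C_2$ depend only on the bounds for $A$ and $n$. Adding a nonnegative locally integrable potential, or imposing a Dirichlet condition, decreases the kernel and keeps it nonnegative.
\end{theorem}

Taking the matrix $\sa$ and $n=c^2$, we have $e^{-sh_0}=c\,\cP_s\,c^{-1}$. This and the Trotter formula give \eqref{heath}. The heat kernel on a torus is the periodization of the kernel on $\R^3$ for the periodically extended coefficients.

For $u\in\Dom h$, the function $u/c\in H^1$ solves $-\nabla\cdot\sa\nabla(u/c)=c(h-m^2)u\in L^2$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, applied on unit balls, therefore gives the following.

\begin{theorem}\label{dg}
There is $\delta\in\,]0,1[$ such that, for $u\in\Dom h$, the function $u/c$ is bounded and H\"older continuous, with $\|u/c\|_{C^\delta(\R^3)}\le C\|(h+1)u\|$.
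\end{theorem}

\subsection{Two estimates on cubes}

\begin{lemma}\label{content}
Let $Q$ be a cube of side $\ell$, and let $0<t\le r^2\le\ell^2$. Let $\cP_t$ be the semigroup of Theorem \ref{gauss}, either on $\R^3$ or on the torus obtained from $Q$. Let $\cP^Q_t$ be the corresponding Dirichlet semigroup on $Q$. Then
\[
\int_Qdx\int dy\,|\cP_t(x,y)-\cP_t^Q(x,y)|\le C\ell^2r .
\]
\end{lemma}

\begin{proof}
Since $0\le \cP^Q_t(x,y)\le \cP_t(x,y)$ and $\cP_t1=1$, the left side is at most $C(1|(1-\cP_t^Q)1)$, with the scalar product of $L^2(Q,n\,dx)$. Let $\chi=\min(1,{\rm dist}(\cdot,\partial Q)/r)\in H^1_0(Q)$. By the spectral theorem, this scalar product is at most
\[
2\|1-\chi\|^2+2t\int\nabla\chi\cdot A\nabla\chi\,dx\le C\ell^2r .\qedhere
\]
\end{proof}

\begin{lemma}\label{average}
Let $V$ be bounded and real, and let $V_\ell$ be obtained by averaging $V$ on each cube of a grid of side $\ell\le1$. Then
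\[
\|\jD^{-3/4}V\jD^{-3/4}\|\le C\ell^{3/4}\|V\|_\infty+C\sup_z\|V_\ell\|_{L^2(B(z,1))}.
\]
\end{lemma}

\begin{proof}
Let $f_\ell$ be the average of $f$ on the same grid. The Poincar\'e inequality and interpolation give $\|f-f_\ell\|\le C\ell^{3/4}\|f\|_{H^{3/4}}$. Hence
\[
\Big|\int(V-V_\ell)|f|^2\Big|=\Big|\int(V-V_\ell)(|f|^2-|f_\ell|^2)\Big|\le C\ell^{3/4}\|V\|_\infty\|f\|^2_{H^{3/4}} .
\]
For $\int V_\ell|f|^2$ we use the Cauchy--Schwarz inequality on unit balls and the localized Sobolev inequality $\sum_{z\in\mathbb Z^3}\|f\|^2_{L^4(B(z,1))}\le C\|f\|^2_{H^{3/4}}$.
\end{proof}

\end{document}
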